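# Nonlinear Stability of the Cyclic Universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steinhardt and Turok argued, from the homogeneous and isotropic equations, that their cyclic universe is an attractor. We prove that it is an attractor of the full Einstein equations, with no symmetry, through infinitely many cycles. The matter is a scalar field and radiation, and the bounce is described by a local extension of their matching rule. Any cyclic solution whose Bianchi I multipliers lie inside the unit circle is nonlinearly stable. The initial data need be close to it only in a ball slightly larger than one observer's event horizon. We also prove that such solutions exist. Without radiation and with a deep well, there is exactly one for each positive velocity gain at the bounce, and it is stable however brief the accelerated phase. With radiation, we construct stable solutions that have long radiation and dark energy epochs.

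## 1. Introduction

In the cyclic model of Steinhardt and Turok [1], a scalar field leaves each big bang, crosses a negative potential well, stops on a positive plateau, and rolls back into the next big crunch. The scale factor grows from one cycle to the next while local quantities repeat, which is how the model avoids Tolman's entropy problem [2]. The central dynamical claim of Ref. [1] is that the periodic solution attracts its neighbours. It was supported by matched approximations and phase portraits for flat Friedmann (FLRW) universes.

The claim has since been examined from several sides. The allowed potentials were surveyed in Ref. [3]. Erickson, Gratton, Steinhardt and Turok [4], in the work closest to ours, followed *linear* scalar perturbations over many cycles, numerically and by estimates. They concluded that a long dark energy phase is unnecessary, and that the universe is FLRW within each horizon but not globally. When the scale factor itself is periodic, perturbations can instead grow from bounce to bounce [5].

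Nonlinear results concern single phases. Ekpyrotic contraction has been studied in homogeneous models [6] and numerically [7], and its stability was recently proved by Beyer, Garfinkle, Isenberg and Oliynyk [8]. There are stability theorems for accelerated expansion [9] and for kinetic-dominated singularities [10,11]. Le Floch, LeFloch and Veneziano [12] classified ultralocal bounce laws, with a local existence theory in general and a global one in plane symmetry. We know of no theorem that controls solutions without symmetry through infinitely many crunches and bangs.

This paper proves such a theorem. There are two obstacles. First, one cycle can amplify short waves by an enormous factor. Second, each bounce occurs on a surface determined by the solution, and losing even one derivative there would prevent an infinite iteration. We show that no derivative is lost, and that the amplification per cycle of the $s$-th Sobolev norm has a bound *independent of $s$*. For large $s$, any net expansion then overcomes it.

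Several ideas are borrowed. Combining an order-independent growth rate with interpolation is the strategy of Fournodavlos, Rodnianski and Speck [10]. Localization to one horizon follows Ringström [9]. The comparison of each point with a homogeneous universe, and the law $\delta H\propto a^{-3}$, appear in Salopek and Bond [13].

Section 2 describes the model and states the results. Sections 3 and 4 construct the cyclic solutions without and with radiation. Section 5 follows an inhomogeneous universe through one cycle, and Section 6 through all of them. Section 7 discusses implications and limitations.

## 2. A Brief Tour of the Model and the Results

### 2.1 The Equations and the Potential

In reduced Planck units,
$$G_{\mu\nu}=\partial_\mu\phi\,\partial_\nu\phi-g_{\mu\nu}\left[\tfrac12(\partial\phi)^2+V\right]+\tfrac13\rho\,(4v_\mu v_\nu+g_{\mu\nu}),\qquad \Box\phi=V'. \tag{1}$$
We take the potential of Ref. [1],
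$$V=V_0(1-e^{-c\phi})\,F(\phi+L),\qquad c>\sqrt6,\quad L\ge2 . \tag{2}$$
Here $F$ is smooth with values in $[0,1]$, vanishes exactly on $(-\infty,0]$, and equals $1$ on $[1,\infty)$. It smooths the step cutoff used in the calculations of Ref. [1]. We rescale lengths so that $V_0=3$, and put $k=\sqrt{3/2}$, so that $c>2k$.

For flat FLRW solutions, with $\Pi=\dot\phi$,
$$3H^2=\tfrac12\Pi^2+V+\rho,\quad \dot\Pi=-3H\Pi-V',\quad \dot H=-\tfrac12\Pi^2-\tfrac23\rho,\quad \dot\rho=-4H\rho. \tag{3}$$
Linearizing (3) at fixed $t$ gives two identities,
$$\frac{d}{dt}\left(a^4\delta\rho\right)=-4a^4\rho\,\delta H,\qquad \frac{d}{dt}\left[a^3\left(\delta H+\tfrac12\Pi\,\delta\phi\right)\right]=-\tfrac16a^3\delta\rho. \tag{4}$$

### 2.2 Through the Bounce

Consider a spacelike level set of $\phi$ with future unit normal $n$. The data on it are the metric $h$, the extrinsic curvature $K=\frac12\mathcal L_nh$, the field velocity $\Pi=n\phi$, and the components $E=T^{\rm rad}(n,n)$ and $j_i=T^{\rm rad}(n,\partial_i)$. We write $3H=\operatorname{tr}K$ and let $\sigma$ be the trace-free part of $h^{-1/2}Kh^{-1/2}$. The constraints are
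$$R(h)+6H^2-|\sigma|^2=\Pi^2+2V+2E,\qquad D_lK^l{}_i-3D_iH=j_i. \tag{5}$$

Fix $b>1$ and $0\le f<1$, and set
$$\phi_{\rm out}=-L,\qquad \phi_{\rm in}=-L-\sqrt6\ln b .$$
When the solution reaches $\phi=\phi_{\rm in}$, it restarts at $\phi=\phi_{\rm out}$ with
$$h^+=b^2h,\quad K^+=-bK,\quad \Pi^+=-\frac{\sqrt{1-f}}{b}\,\Pi,\quad E^+=\frac{E+\frac12f\,\Pi^2}{b^2},\quad j^+=-\frac jb. \tag{6}$$
Since $V=0$ on both surfaces, this rule multiplies the two constraints by $b^{-2}$ and $-b^{-1}$, and so preserves them exactly.

A fraction $f$ of the scalar kinetic energy becomes radiation. The brane metric $e^{-\sqrt{2/3}\,\phi}h$ is continuous. The collision speed $H_5=\sqrt{2/3}\,\Pi e^{k\phi}$ obeys
$$H_5^+=-(1+\chi)H_5,\qquad 1+\chi=b^2\sqrt{1-f}.$$
These are the matching conditions of Ref. [1], imposed point by point at small brane separation.

### 2.3 The Results

A *cyclic solution* is a flat FLRW solution that leaves $\phi_{\rm out}$ with $H,\Pi>0$, first reaches $\phi_{\rm in}$ with $\Pi<0$, and is returned by (6) to its initial values $(\bar H,\bar\Pi,\bar\rho)$. Either $\bar\rho>0$, or $f=0$ and the fluid is omitted from the equations altogether. With $a=1$ initially, let $e^N=b\,a_{\rm in}$ be the net growth per cycle, and let $\eta=\int dt/a$ over the first cycle.

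Bianchi I data with $j=0$ are specified by a constant $h$ and by
$$p=(\sigma,\ \Pi-\bar\Pi,\ E-\bar\rho).$$
The *multipliers* are the eigenvalues of the linearized one-cycle map of $p$, and $\lambda$ is their largest modulus. The shear decouples at linear order and scales as $a^{-3}$, so its multiplier is $-b^2e^{-3N}$. In particular, $\lambda<1$ implies $N>0$.

**Theorem 1.** *Let $f=0$, with no radiation, and suppose that*
$$D:=e^{-kL}\left(\int_{-L}^0\sqrt{|V|/2}\;d\phi-1\right)>400\,c. \tag{7}$$
*For every $\chi>0$ there is exactly one cyclic solution. All its multipliers equal $-(1+\chi)e^{-3N}$, and this number lies in $(-1,0)$. Every flat FLRW solution that leaves $\phi_{\rm out}$ with $\Pi>0$ and returns there cycles forever and converges to the cyclic solution.*

Condition (7) holds for all large $L$. For the value $c=10$ adopted in Ref. [1], it holds for $L\ge4$, as follows from $\sqrt{e^{10x}-1}\ge e^{5x}-1$.

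**Theorem 2.** *Fix $c$, $F$, $\chi>0$ and $\gamma>\sqrt{2/3}$. For all sufficiently large $L$ and all $0<f\le e^{-\gamma L}$, there is a cyclic solution with $\bar\rho>0$ and $\lambda\le e^{-2N}<1$. If $f=e^{-\gamma L}$ and $\gamma<c/3$, it has a radiation-dominated epoch followed by a potential-dominated one.*

For the main theorem, collect the data into
$$U=(h,\ \partial h,\ K,\ \Pi,\ \partial\Pi,\ E,\ j),$$
and let $\bar U$ be the cyclic value, with $h=\mathbb 1$. Light covers the comoving distance $r_*=\eta/(1-e^{-N})$ during all cycles together.

**Theorem 3.** *Let a cyclic solution have $\lambda<1$. Choose $\kappa$ with $\max(\lambda,e^{-N})<\kappa<1$, and radii $r_\infty>0$ and $r_0>r_*+r_\infty$. There are $s$, $\nu_0>0$ and $C$ with the following property.*

*Take any smooth solution of (5) on the ball $B_{r_0}$, with $\phi=\phi_{\rm out}$ and*
$$\nu:=\|U-\bar U\|_{H^s(B_{r_0})}\le\nu_0 .$$
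*Its evolution under (1) and (6) completes infinitely many cycles over the comoving ball $B_{r_\infty}$. After the $n$-th bounce,*
$$|H-\bar H|+|\Pi-\bar\Pi|+|E-\bar\rho|+|\sigma|+|j|+|\mathrm{Ric}(h)|\le C\nu\kappa^n, \tag{8}$$
*with norms taken in the induced metric. That metric, multiplied by $e^{-2nN}$, converges uniformly at the same rate to a metric $h_\infty(x)$. The same statements hold globally for data on a torus.*

Theorem 3 applies to all the solutions in Theorems 1 and 2. Its hypothesis is sharp apart from the borderline $\lambda=1$, since for $\lambda>1$ there are already unstable Bianchi I perturbations.

## 3. Over the Well and Back

This section proves Theorem 1.

### 3.1 Existence and Uniqueness

For $-1<m<1$, let $S_m$ be the solution of (3) with $\rho=0$ that has $\Pi=0$, $H=m$ and $\phi\ge0$ at $t=0$. Time reversal exchanges $S_m$ and $S_{-m}$.

In $\phi>-L$, a zero of $\Pi$ requires $V\ge0$, and there $\dot\Pi=-V'<0$. Hence $\Pi<0$ for $t>0$. The field also cannot tend to a limit above $-L$, since such a limit would have $V\ge0$ and $V'=0$. With $x=-\phi$ and $y=-H$,
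$$\frac{dy}{dx}=\Phi(y,x):=\sqrt{\frac{3y^2-V}{2}}=\frac{|\Pi|}{2}. \tag{9}$$
The right side grows at most linearly in $y$, so $y$ stays finite. For $0<x<L$,
$$|\Phi_y|\le k,\qquad \Phi_{yy}=\frac{3|V|}{4\Phi^3}>0,\qquad \frac{d\ln a}{dx}=-\frac13\Phi_y. \tag{10}$$

Let $G(m)=y(L)$. Since $H$ decreases in time, $y(0)>-1$, and therefore
$$G(m)\ge De^{kL}>0. \tag{11}$$
By continuous dependence and uniqueness, $G$ is continuous and injective. For $m<0$ and $\phi>0$ we have $d|\Pi|/dx\ge3|H|\ge\sqrt{3V}$. As $m\to-1$ the turning point moves to infinity, so $G\to\infty$. Thus $G$ is strictly decreasing.

A solution that leaves $\phi_{\rm out}$ and returns has a turning point, so it is some $S_m$. It leaves with $H=G(-m)$ and returns with $H=-G(m)$. Between $\phi_{\rm out}$ and $\phi_{\rm in}$, $a$ falls by the factor $b$ and $|H|$ grows by $b^3$. The next cycle therefore starts with $H=(1+\chi)G(m)$.

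The function $G(-m)-(1+\chi)G(m)$ is strictly increasing, negative at $m=0$, and unbounded as $m\to1$. It has exactly one zero, which is positive. This is the cyclic solution.

### 3.2 The Multiplier

Let $N(m)$ be the number of e-folds of $S_m$ between its two crossings of $\phi_{\rm out}$. For the cyclic solution this is $N$. The variation of $H$ at fixed $\phi$ is $\delta H+\frac12\Pi\delta\phi$, so (4) gives
$$\frac{dG(m)}{dG(-m)}=-e^{-3N(m)}. \tag{12}$$
The scalar multiplier is thus $-(1+\chi)e^{-3N}$, the same as the shear multiplier. Its modulus is less than one if
$$\frac{G(-m)}{G(m)}<e^{3N(m)}\qquad\text{for all } m>0, \tag{13}$$
which we now prove.

Let $y_o$ and $y_i$ be the solutions of (9) for $S_{-m}$ and $S_m$. They describe the outgoing and returning legs of $S_m$. Since $H$ cannot vanish while $\phi\ge0$, we have $y_o(0)>0$ and $-1<y_i(0)<0$. Put $\Delta=y_o-y_i$ and $\Delta_0=\Delta(0)$. By (10), $\Delta_0e^{-kx}\le\Delta\le\Delta_0e^{kx}$, and (11) gives
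$$\frac{G(-m)}{G(m)}\le1+\frac{\Delta_0}{D}. \tag{14}$$
Let $N_0>0$ be the number of e-folds spent in $\phi>0$. Then
$$3N(m)=3N_0+\int_0^L\left[\Phi_y(y_o,x)-\Phi_y(y_i,x)\right]dx,$$
and the integrand is positive by convexity.

Suppose first that $y_o(0)\ge2$. The identity $d(a^3H)/dt=a^3V$ gives
$$e^{3N_0}\ge \frac{y_o(0)}{|y_i(0)|}\ge y_o(0)\ge1+\frac{\Delta_0}{3}.$$

Suppose next that $y_o(0)<2$, and consider $0\le x\le(\ln2)/c$. There $3cx\le|V|\le3$, $e^{kx}\le\sqrt2$ and $\Phi\le k(|y|+1)$. Hence $|y|+1\le3\sqrt2$ on and between the two curves. It follows that $\Phi\le3\sqrt3$ and $\Phi_{yy}\ge cx/(36\sqrt3)$. Using $\Delta\ge\Delta_0/\sqrt2$,
$$3N(m)\ge\frac{(\ln2)^2}{72\sqrt6\,c}\,\Delta_0\ge\frac{\Delta_0}{400\,c}.$$

In both cases $e^{3N(m)}\ge1+\Delta_0/(400c)$. With (7) and (14), this proves (13).

### 3.3 The Basin of Attraction

Put $Z=\ln[G(-m)/G(0)]$ and $I(Z)=\ln[G(m)/G(0)]$. The map $I$ is a decreasing involution of an interval that is unbounded above, and $I(0)=0$. By (12) and (13), $-1<I'<0$ for $Z>0$. Hence $I'<-1$ for $Z<0$.

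One cycle acts as $Q(Z)=\ell+I(Z)$ with $\ell=\ln(1+\chi)$, and this maps the interval into itself. With $Y=I(Z)$,
$$Q^2(Z)-Z=\int_Y^{Y+\ell}(1+I').$$
The right side is negative for $Y\le-\ell$, positive for $Y\ge0$, and strictly increasing in between. So $Q^2(Z)<Z$ above the cyclic value and $Q^2(Z)>Z$ below it. Since $Q^2$ is increasing, every orbit converges to that value. ∎

## 4. The Radiation and Dark Energy Epochs

This section proves Theorem 2. Constants $C$ may depend on $c,F,\chi,\gamma$, but not on $L$ or $f$, and limits refer to $L\to\infty$.

Let $y_c$ solve (9) for $S_0$, continued past $x=L$, and set $y_c=0$ for $\phi\ge0$. Put $H_c=y_c(L)$. From $\sqrt{|V|/2}\le\Phi\le k|y|+\sqrt{|V|/2}$ and $c>2k$, we get
$$C^{-1}e^{cL/2}\le y_c(L-1)\le H_c\le Ce^{cL/2}.$$
We show that the one-cycle map is a contraction of the rectangle
$$\mathcal D:\qquad (1+\tfrac12\chi)H_c\le H\le(1+2\chi)H_c,\qquad 0\le\rho\le4(1+2\chi)^2e^{-\gamma L}H_c^2 .$$
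Choose $\alpha>0$ with $\sqrt{2/3}\,(1+\alpha)<\gamma$ and $k(1+\alpha)<c/2$.

### 4.1 The Three Stages of a Cycle

*Stage 1: from $\phi=-L$ to $\phi=\alpha L$.* Put $z=\phi+L$ and $\Delta=H-y_c$. Assume, as holds initially, that
$$\Delta\ge\tfrac14\chi H_ce^{-kz},\qquad \rho\le\Delta^2. \tag{15}$$
Then $\Delta\to\infty$ uniformly, and $3H^2\le\Pi^2\le6H^2+2V_-$, where $V_-=\max(-V,0)$. Therefore
$$\frac{d\rho}{d\phi}=-\frac{4H}{\Pi}\rho\le\left(-\frac4{\sqrt6}+\frac{V_-}{\Delta^2}\right)\rho,\qquad \frac{V_-}{\Delta^2}\le Ce^{-(c-2k)z}.$$
This gives $\rho/\Delta^2\le C\exp(-\gamma L+\sqrt{2/3}\,z)$, whose supremum and integral over the stage tend to zero.

Next, $dH/d\phi=-\Pi/2-2\rho/(3\Pi)$. We have $\Pi/2\le\Phi(y_c,x)+k\Delta$ for $\phi<0$, and $\Pi/2\le k\Delta$ for $\phi\ge0$. Hence
$$\frac{d\ln\Delta}{d\phi}\ge-k-\frac{\rho}{\Delta^2}.$$
Both inequalities in (15) are thus strictly improved. They persist, and the field reaches $\alpha L$.

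*Stage 2: from $\phi=\alpha L$ until the return to $\phi=1$.* Here $H\ge\sqrt{V/3}>0.9$. While $\Pi>0$,
$$d\Pi/d\phi\le-3H\le-\max(k\Pi,2),$$
so the field turns around at some $\phi\le CL$. It then decreases to $\phi=1$, because $V'>0$.

On the way back, $d|\Pi|/dt\le-2|\Pi|+V'$ and $V'$ increases with time. Hence $|\Pi|\le V'/2=\frac32ce^{-c\phi}<1$. The value $N_1$ of $\ln a$ at the end of the stage therefore satisfies
$$N_1\ge C^{-1}e^{c\alpha L}. \tag{16}$$
At that moment $\rho\le e^{CL-4N_1}$ and $H<2$.

*Stage 3: from $\phi=1$ to $\phi_{\rm in}$.* The stage starts within $o(1)$ of the compact set of states with $\phi=1$, $-1\le\Pi\le0$, $H>0$ and $\rho=0$. By the argument of Section 3.1, every solution from this set crosses $\phi=-1$ transversally. The potential there does not depend on $L$. So our solution crosses $\phi=-1$ within a bounded time, with bounded $H$ and $\Pi$.

For $x=-\phi\ge1$, assume that $\rho\le1$ and $|y-y_c|\le C_1e^{kx}$. Then $\Phi\ge1$, because $|V|$ is large for $x\le L-1$ and $y\ge C^{-1}e^{cL/2}$ afterwards. Consequently
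$$\Pi^2=4\Phi^2-2\rho\ge\max(2,3y^2),\qquad \left|\frac{d\ln a}{dx}\right|\le1,\qquad \frac{dy}{dx}=\Phi+O(\rho).$$
The second bound gives $\ln a=N_1+O(L)$ and $\rho\le e^{CL-4N_1}$. The last relation and $|\Phi_y|\le k$ improve the assumed bound on $y-y_c$ if $C_1$ is large. So both assumptions persist, and $y=(1+o(1))b^3H_c$ at $\phi_{\rm in}$.

After the bounce,
$$H^+=y/b=(1+\chi+o(1))H_c,\qquad \rho^+=3f(H^+)^2+(1-f)b^{-2}\rho. \tag{17}$$
Thus $\mathcal D$ is mapped into itself.

### 4.2 Loss of Memory

The linearized equations are
$$\delta\dot\phi=\delta\Pi,\qquad \delta\dot\Pi=-3H\delta\Pi-3\Pi\delta H-V''\delta\phi,\qquad \delta\dot H=-4H\delta H-\tfrac13\Pi\delta\Pi+\tfrac23V'\delta\phi.$$
We first show that a unit initial variation remains bounded by $e^{CL}$.

Let $\omega^2=1+\Pi^2+H^2$. The bounds of Section 4.1 give $\omega\le e^{CL}$ and $|V'|+|V''|+\rho\le C\omega^2$, so $|\dot\omega|\le C\omega^2$. The norm of $(\delta\phi,\delta\Pi/\omega,\delta H/\omega)$ therefore grows at a rate at most $C\omega$.

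In stages 1 and 3, $\omega\le C|\Pi|$ except during a bounded time in which $\omega$ is bounded. Hence $\int\omega\,dt\le CL$ there. The same holds in stage 2 while $H\ge2$, since then $\omega\le CH$ and $\dot H\le-\frac32H^2$.

In the rest of stage 2, use the variables $(\delta\phi+\frac13\delta\Pi,\ \delta\Pi,\ \delta H)$. The coefficient matrix is
$$\operatorname{diag}(0,-3,-4)+O\left(|\Pi|+\rho+V'\right).$$
Here $\int|\Pi|\,dt\le CL$, $\int\rho\,dt\le C$ and $\int V'dt=-\int(\dot\Pi+3H\Pi)\,dt\le CL$. This proves the bound $e^{CL}$.

Now apply (4). Throughout the cycle $a\ge1$, and the cycle lasts at most $CN_1$. Integrating the two identities in turn,
$$a^4|\delta\rho|\le e^{CL}N_1,\qquad a^3\left|\delta H+\tfrac12\Pi\delta\phi\right|\le e^{CL}N_1^2 .$$
The variations of $H$ and $\rho$ at fixed $\phi=\phi_{\rm in}$ are
$$\delta H+\tfrac12\Pi\delta\phi+\frac{2\rho}{3\Pi}\delta\phi\qquad\text{and}\qquad \delta\rho+\frac{4H\rho}{\Pi}\delta\phi .$$
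By (17), the derivative of the one-cycle map has norm at most $e^{CL}N_1^2e^{-3N_1}$. By (16), this tends to zero uniformly on $\mathcal D$.

The map therefore has a unique fixed point in $\mathcal D$, and $\bar\rho>0$ by (17). Since $N=N_1+O(L)$, the two multipliers of this map and the shear multiplier are at most $e^{-2N}$ in modulus.

Finally, let $f=e^{-\gamma L}$ with $\gamma<c/3$, and choose $\gamma<\gamma'<(c-\gamma)/2$. The quantity $a^3\Pi$ decreases once $z\ge1$. So in stages 1 and 2,
$$\Pi^2\le\max\left(1,Ce^{cL}a^{-6}\right),\qquad \rho\ge C^{-1}e^{(c-\gamma)L}a^{-4}.$$
When $a^2=e^{\gamma'L}$, these give $\rho\gg\Pi^2+1$. This moment lies in stage 2, where $0<V<3$, so radiation dominates. By (16), the potential dominates later in that stage. ∎

## 5. Through One Inhomogeneous Cycle

We keep comoving coordinates $x$ fixed from cycle to cycle. In cycle $n$ we take tensor components, and the derivatives inside $U$, with respect to
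$$X=x/\varepsilon,\qquad \varepsilon=e^{-nN}.$$
The background data are then $\bar U$ in every cycle.

From now on, $\partial_i$ means $\partial/\partial x^i$, $\|\cdot\|_s$ is the $H^s$ norm in $x$, and $|\cdot|_\infty$ is the supremum norm. Fix $\beta>0$ with $(1+2\beta)r_*\le r_0-r_\infty$. Constants $C$ are independent of $s$, of $\varepsilon\in(0,1]$, and of radii in $[r_\infty,r_0]$. Constants $C_s$ may depend on $s$.

Let $\mathsf PU$ be the Bianchi I data with the same $(h,p)$ as $U$. That is, we set the gradient entries and $j$ to zero and find $H>0$ from (5) with $R=0$. Let $\mathcal R$ be the one-cycle map on Bianchi I data, including the rescaling $X\to e^NX$.

**Proposition.** *There is $M\ge1$, independent of $s$, and for each $s\ge3$ there is $d_s>0$, with the following property. Let $U=\bar U+u$ be smooth data satisfying (5) on $B_r$, with*
$$d:=|u|_\infty+\varepsilon\|u\|_3\le d_s,\qquad r^+:=r-(1+2\beta)\eta\varepsilon\ge r_\infty .$$
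*Then the solution completes a cycle over $B_{r^+}$, and the next data $U^+=\bar U+u^+$ satisfy*
$$\|u^+\|_s\le M\|u\|_s, \tag{18}$$
$$|U-\mathsf PU|_\infty+|\mathrm{Ric}(h)|_\infty+|U^+-\mathcal R(\mathsf PU)|_\infty\le C\varepsilon\|u\|_3 . \tag{19}$$

No smallness of $\|u\|_s$ is assumed. The proof occupies the rest of this section.

### 5.1 Variables that Lose No Derivative

Use harmonic coordinates $(\tau,X)$, with unit lapse and zero shift initially. The background metric is $-a^6d\tau^2+a^2dX^2$. It reaches $\phi_{\rm in}$ at $\tau=\bar T$, and $\int_0^{\bar T}a^2d\tau=\eta$.

In this gauge the metric obeys wave equations, and $g^{\mu\nu}\phi_{,\mu\nu}=V'$, where commas denote $(\tau,X)$ derivatives. The scalar equation contains no derivative of $g$. We may therefore differentiate it once:
$$g^{\mu\nu}(\phi_{,\alpha})_{,\mu\nu}=V''\phi_{,\alpha}-g^{\mu\nu}{}_{,\alpha}\,\phi_{,\mu\nu}.$$
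The standard first-order forms of the wave and Euler equations [14] now give a symmetric hyperbolic system
$$A^0(W)\partial_\tau W+\varepsilon A^i(W)\partial_iW=S(W),\qquad W=(g_{\mu\nu},\,g_{\mu\nu,\alpha},\,\phi,\,\phi_{,\mu},\,\phi_{,\mu\nu},\,\ln\rho,\,v^i). \tag{20}$$
Its coefficients are smooth near the background $\bar W(\tau)$, and $A^\mu\xi_\mu>0$ for timelike covectors $\xi$ in the same cone as $d\tau$. We use two standard facts [14,15]. The constraints and the gauge propagate in the domain of dependence. A smooth solution continues as long as $W$ stays in a compact subset of the state space and is bounded in $C^1$.

The initial value $W(0,x)$ is a smooth function of $U(x)$ alone, since the gauge condition fixes $g_{0\mu,0}$ and the scalar equation fixes $\phi_{,00}$.

Conversely, on a level set $\tau=T(x)$ of $\phi$,
$$\varepsilon\,\partial_iT=-\phi_{,i}/\phi_{,0}. \tag{21}$$
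So $h$ and $\Pi$ on this surface are functions of $g_{\mu\nu}$ and $\phi_{,\mu}$. Their tangential $X$-derivatives, and $K$, involve in addition only $g_{\mu\nu,\alpha}$ and $\phi_{,\mu\nu}$. The map $(\rho,v)\mapsto(E,j)$ is invertible near the background. By (6), *$U^+$ is a smooth pointwise function of $W$ on the incoming surface.* None of these pointwise functions depends on $\varepsilon$.

For a smooth pointwise map $\Psi$ with $\Psi(0)=0$, separating the linear part and applying Moser's inequalities [15] to the remainder gives, for small $|w|_\infty$,
$$\|\Psi(w)\|_s\le\left(C+C_s|w|_\infty\right)\|w\|_s . \tag{22}$$

### 5.2 The Energy Estimate

The difference $q=W-\bar W$ satisfies an equation of the form
$$\mathcal A^0\partial_\tau q+\varepsilon\mathcal A^i\partial_iq=\mathcal B. \tag{23}$$
For later use we let the coefficients depend smoothly on $(\tau,q,\zeta)$, where $\zeta(x)$ is a given function and $\mathcal B(\tau,0,\zeta)=0$. For the moment $\zeta=0$. Define
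$$\mathcal K_\beta=\left\{|x|\le r-(1+\beta)\,\varepsilon\int_0^\tau a^2\right\},\qquad \mu=\sup\left(|q|+|\zeta|+\varepsilon|\partial q|+\varepsilon|\partial\zeta|\right).$$
The flux matrix on the side of this cone is $\varepsilon\left[(1+\beta)a^2\mathcal A^0+\hat x_i\mathcal A^i\right]$. It is positive for small $\mu$, uniformly in $\varepsilon$.

Write $(\mathcal A^0)^{-1}\mathcal B=\mathcal B_1(\tau)q+\mathcal B_2(\tau,q,\zeta)q$ with $\mathcal B_2(\tau,0,0)=0$. For multi-indices $|J|\le s$, Moser's product and commutator inequalities give
$$\|\mathcal B_2q\|_s+\varepsilon\left\|\left[\partial^J,(\mathcal A^0)^{-1}\mathcal A^i\right]\partial_iq\right\|_0\le C_s\mu\left(\|q\|_s+\|\zeta\|_s\right).$$
The matrix $\mathcal B_1$ commutes with $\partial^J$ because the background is homogeneous. Also $|\partial_\tau\mathcal A^0+\varepsilon\partial_i\mathcal A^i|\le C$. Hence the energy $\mathcal E=\sum_{|J|\le s}\int\langle\mathcal A^0\partial^Jq,\partial^Jq\rangle$ obeys
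$$\frac{d\mathcal E}{d\tau}\le C\mathcal E+C_s\mu\left(\mathcal E+\|\zeta\|_s^2\right).$$
If $C_s\mu\le1$, then on a fixed time interval
$$\|q(\tau)\|_s^2\le C\|q(0)\|_s^2+C_s\mu\|\zeta\|_{H^s(B_r)}^2 . \tag{24}$$
The first constant does not depend on $s$.

### 5.3 Reaching the Crunch

Choose $T_1>\bar T$ so close to $\bar T$ that $[0,T_1]\times B_{r^+}\subset\mathcal K_\beta$ and the background has $\phi_{,0}<0$ on $[\bar T,T_1]$.

As long as $\mu$ is small, (22), (24) with $s=3$, and Sobolev embedding give $\varepsilon|\partial q|_\infty\le C\varepsilon\|u\|_3$. At each fixed $x$, equation (20) then becomes
$$\partial_\tau W=(A^0)^{-1}S(W)+O(\varepsilon\|u\|_3). \tag{25}$$
Gronwall's inequality gives $|q|\le Cd$, and so $\mu\le Cd$. For small $d$, a continuity argument shows that the solution exists in $\mathcal K_\beta$ up to $T_1$.

The background crosses $\phi_{\rm in}$ transversally. Hence the solution first reaches $\phi_{\rm in}$ on a smooth spacelike graph $\tau=T(x)$ over $B_{r^+}$. By (21) and its tangential derivative,
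$$|T-\bar T|+\varepsilon|\partial T|+\varepsilon^2|\partial^2T|\le Cd. \tag{26}$$

We can now prove (19). The first $X$-derivatives of all entries of $U$ are bounded by $\varepsilon|\partial u|_\infty\le C\varepsilon\|u\|_3$. This bounds the gradient entries of $U$ and $\mathrm{Ric}(h)$. Through (5), it also bounds $j$ and the change in $H$ under $\mathsf P$. So $|U-\mathsf PU|\le C\varepsilon\|u\|_3$.

The Bianchi I solution with data $\mathsf PU(x)$ solves (25) with no error term. It therefore stays within $C\varepsilon\|u\|_3$ of $W(\cdot,x)$. By transversality, the two arrival times at $\phi_{\rm in}$ differ by the same order. Applying the pointwise map to $U^+$ gives (19).

### 5.4 Straightening the Crunch Surface

It remains to prove (18). Extend $T-\bar T$ from $B_{r^+}$ to $B_r$ by Stein's operator, which is bounded on every Sobolev space $W^{l,P}$ with $1\le P\le\infty$ [16]. Set $\zeta=(T-\bar T,\ \varepsilon\partial T)$. By (26) and $\varepsilon\le1$,
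$$|\zeta|_\infty+\varepsilon|\partial\zeta|_\infty\le Cd,\qquad \|\zeta\|_{H^s(B_r)}\le C_s\|\zeta\|_{H^s(B_{r^+})}.$$

Define
$$\tilde q(\theta,x)=q\left(\theta\,T(x)/\bar T,\ x\right),\qquad (\theta,x)\in\mathcal K_{2\beta},\quad 0\le\theta\le\bar T.$$
For small $d$ the argument of $q$ lies in $\mathcal K_\beta$. The function $\tilde q$ satisfies a system of the form (23), with $\mathcal A^0$ replaced by
$$T^{-1}\left(\bar T\mathcal A^0-\theta\,\varepsilon\,\partial_iT\,\mathcal A^i\right).$$
The coefficients are smooth in $(\theta,\tilde q,\zeta)$, the source vanishes at $\tilde q=0$, and $\mu\le Cd$. So (22) and (24) give, with norms at $\theta=\bar T$ taken on $B_{r^+}$,
$$\|\tilde q(\bar T)\|_s^2\le C\|u\|_s^2+C_sd\,\|\zeta\|^2_{H^s(B_{r^+})}. \tag{27}$$

On $B_{r^+}$ we have $\bar\phi(T)+\tilde q_\phi(\bar T,x)=\phi_{\rm in}$, where $\tilde q_\phi$ is the $\phi$-component of $\tilde q$. This determines $T(x)$ as a smooth function of $\tilde q(\bar T,x)$. The value of $W$ on the graph is $\bar W(T)+\tilde q(\bar T,x)$. By (21) and Section 5.1, both $\zeta$ and $u^+$ are therefore smooth pointwise functions of $\tilde q(\bar T)$ that vanish at zero. Hence, by (22),
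$$\|\zeta\|_{H^s(B_{r^+})}+\|u^+\|_s\le(C+C_sd)\,\|\tilde q(\bar T)\|_s .$$
All these norms are finite because the solution is smooth. For $d_s$ small enough, the last term of (27) is absorbed into the left side. This proves (18) with $M$ independent of $s$. ∎

## 6. From Cycle to Cycle

We now prove Theorem 3. Data with $p=0$ and any constant $h$ describe the cyclic solution in linearly changed coordinates. So $\mathcal R(h,0)=(h,0)$.

Choose $\lambda<\lambda'<\kappa$. In a suitable norm on $p$, and in a fixed neighbourhood of $(\mathbb 1,0)$, the map $\mathcal R$ contracts $p$ by the factor $\lambda'$ and changes $h$ by at most $C|p|$. Put $e_n=e^{-nN}\|u_n\|_3$. Whenever the Proposition applies, (19) gives
$$|p_{n+1}|_\infty\le\lambda'|p_n|_\infty+Ce_n,\qquad |h_{n+1}-h_n|_\infty\le C\left(|p_n|_\infty+e_n\right),\qquad |U_{n+1}-\mathsf PU_{n+1}|_\infty\le Ce_n. \tag{28}$$
The radii decrease in total by $(1+2\beta)r_*$, so they never fall below $r_\infty$.

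Because $M$ does not depend on $s$, we can fix $s>3$ so large that
$$e^{-N}M^{3/s}\le\kappa .$$
We claim that for a large constant $A$ and all sufficiently small $\nu$,
$$|u_n|_\infty\le A\nu,\qquad \|u_n\|_s\le M^n\nu\qquad\text{for every } n. \tag{29}$$

This holds for $n=0$. Suppose that it holds up to $n$. The interpolation inequality $\|u\|_3\le C_s|u|_\infty^{1-3/s}\|u\|_s^{3/s}$ gives
$$e_l\le C_sA^{1-3/s}\,\nu\,\kappa^l,\qquad l\le n. \tag{30}$$
If $\nu$ is small, depending on $A$ and $s$ but not on $n$, the Proposition applies to $u_n$. It gives the second bound in (29) for $n+1$. Summing (28) with the help of (30) yields
$$|p_l|_\infty\le C'\left(1+A^{1-3/s}\right)\nu\kappa^l\quad(l\le n+1),\qquad |u_{n+1}|_\infty\le C'\left(1+A^{1-3/s}\right)\nu,$$
with $C'$ independent of $n$ and $A$. For $A$ large enough, the last expression is at most $A\nu$. This completes the induction.

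The estimate (8) follows from the bound on $p_n$, together with (19) and (30). The second inequality in (28) shows that $h_n$ converges geometrically. On a torus the argument is the same, with no cones or extensions. ∎

By (25), the convergence holds throughout each cycle. At the point $x$, the whole of cycle $n$ lies within $C\nu\kappa^n$ of the cyclic solution with spatial metric $a^2h_\infty(x)$.

## 7. Implications

### 7.1 How large a smooth region is needed?

A ball slightly larger than the comoving event horizon $r_*$ suffices. Nothing is assumed outside it, so the rest of space may have any topology and may contain black holes. The perturbations inside may include gravitational waves and vorticity.

The limit $h_\infty$ is not required to be flat, because its variations are stretched beyond every observer's horizon. This is a nonlinear counterpart of the global picture found in linear theory in Ref. [4].

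### 7.2 How much acceleration is needed?

In the scalar model there is no minimum. As $\chi\to0$ in Theorem 1, the turning point tends to $\phi=0$, and the number of accelerated e-folds tends to zero. Theorem 3 still applies for every $\chi>0$. For this model, that proves the conclusion of Ref. [4] that an extended dark energy phase can be dispensed with.

### 7.3 Does the bounce pass through a singularity?

For $f=0$ it can be taken to do so. Rule (6) is then time reversal combined with $g\to b^2g$ and $\phi\to\phi+\sqrt6\ln b$, which is an exact symmetry wherever $V=0$. Matching at finite $\phi$ is thus equivalent to continuing the crunch by its rescaled mirror image.

Beyer and Oliynyk [11] proved that massless scalar data with constant $\phi$, close to FLRW data in a high Sobolev norm on a suitable ball, evolve through level sets of $\phi$ to a crushing curvature singularity. On a torus, interpolation in (29) shows that the $X$-derivatives of $u_n$ up to order $s-2$ are $O(\nu)$ uniformly in $n$. For large $s$ and small $\nu$, their theorem therefore applies around every point of every incoming surface. Each cycle then ends in a true big crunch.

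With radiation, we treat (6) as an effective description of the collision.

### 7.4 How much depends on the matching rule?

The proof of Theorem 3 uses only $\lambda<1$, $N>0$, and the following properties of the rule. It is smooth, pointwise and generally covariant, it preserves the constraints, and $h^+$ and $\Pi^+$ depend only on $h$ and $\Pi$.

The theorem therefore holds for every smooth potential and every such rule. For example, $f$ may depend on the collision speed. When radiation is present, $V$ need not vanish at the bounce, since one can add $b^{-2}V(\phi_{\rm in})-V(\phi_{\rm out})$ to $E^+$.

As in Ref. [1], the rule is an assumption and is not derived from a quantum theory. It differs from the mode-mixing prescription of Ref. [17], and we make no claim about the primordial spectrum.

### 7.5 What remains open?

The results are classical, and we have not estimated $s$ or $\nu_0$, which depend on the background. Pressureless matter is not included, so the requirement in Ref. [1] that acceleration dilute the structure grown in a matter era is not addressed. Finally, the theorems concern the future. They do not remove the past geodesic incompleteness of cyclic models with net expansion [1,18].
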